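\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cost}{\mathsf{c}}
\newcommand{\env}{\mathfrak{e}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title[Exact sampling of the QSD of killed diffusions]{Exact sampling of the QSD of killed elliptic and kinetic diffusions in finite expected time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the quasistationary distribution (QSD) of a killed diffusion can be sampled exactly, at finite expected cost, from pointwise evaluations of its coefficients. We treat uniformly elliptic diffusions with H\"older diffusion matrix and bounded measurable drift in bounded Lipschitz domains, and the kinetic Langevin process with bounded measurable force, killed when its position leaves a bounded $\mathcal C^2$ domain. The cost is bounded uniformly over the coefficients. Averages under the QSD, and the rate of survival, can therefore be estimated without bias at the Monte Carlo rate.
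\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Motivation}

Let $(Y_t)_{t\ge0}$ be a diffusion process, $\tau_D$ its exit time from an open set $D$, and $P^D_tf(x)=\E_x[f(Y_t);\,t<\tau_D]$. A probability measure $\mu^\star$ on $D$ is a \emph{quasistationary distribution} (QSD), with \emph{rate of survival} $\lambda^\star$, if
\[
\forall t\ge0,\qquad \mu^\star P^D_t=e^{-\lambda^\star t}\mu^\star .
\]
It describes a population which has not yet died out, or a molecule trapped in a metastable well~\cite{CMM}. The Parallel Replica method of molecular dynamics takes independent samples from $\mu^\star$ as its input~\cite{LLLP}.

The known algorithms only approximate $\mu^\star$. Fleming--Viot systems~\cite{BHM} have a bias due to the finite number of particles, see~\cite{CCJS} for sharp estimates in the Brownian case. A process restarted from its own occupation measure~\cite{AFP,BCP,BCV} reaches $\mu^\star$ in infinite time only. In both cases the discretization of $Y$ causes a further error. Panloup and Reygner~\cite{PR} removed this last error in the limit. For a uniformly elliptic diffusion with Lipschitz coefficients in a bounded $\mathcal C^2$ domain, they proved that the occupation measure of a restarted Euler scheme with decreasing steps converges almost surely to $\mu^\star$. Their theorem gives no rate, and even on a finite state space the rate of restart algorithms depends on the spectral gap~\cite{BC}.

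We show that no passage to the limit is needed. With the information used by the Euler scheme, and under weaker assumptions, a finite computation of bounded mean length returns a point whose law is exactly $\mu^\star$. We also prove this for the kinetic Langevin process, which lies outside the elliptic framework.

\medskip
We use the real-number model customary in exact simulation. One unit of \emph{cost} is charged for an arithmetic operation, a comparison, a memory access, an elementary function, a uniform or Gaussian draw, or an evaluation of the data at one point. An \emph{algorithm} is a finite program, which may contain finitely many numerical constants.

\subsection{Elliptic diffusions}

Consider, in $\R^d$ with $d\ge1$,
\begin{equation}\label{eq:SDE}
\dd Y_t=b(Y_t)\dd t+\sigma(Y_t)\dd B_t,\qquad a:=\sigma\sigma^\top .
\end{equation}
For given $\alpha\in(0,1]$ and $\Theta\ge1$, our assumptions are the following.
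\begin{enumerate}[label=$\mathbf{(H_{\arabic*})}$]
\item\label{H1} $D$ is a non-empty, bounded, connected open set. There is $\kappa>0$ such that $B(z,r)\setminus D$ contains a ball of radius $\kappa r$ for all $z\in\partial D$ and $r\in(0,1]$.
\item\label{H2} $b$ and $\sigma$ are measurable, $|b|\le\Theta$, $\Theta^{-1}I\le a\le\Theta I$, and $|a(x)-a(y)|\le\Theta|x-y|^\alpha$ on $\R^d$.
\end{enumerate}
Bounded Lipschitz domains satisfy~\ref{H1}. Under~\ref{H2}, the equation~\eqref{eq:SDE} has a unique weak solution, which is strong Markov~\cite{SV}.

\begin{theo}[Exact sampling, elliptic case]\label{th:ell}
Fix $\alpha$, $\Theta$ and a domain $D$ satisfying~\ref{H1}. There are an algorithm and a constant $C<\infty$ such that, for all coefficients satisfying~\ref{H2}:
\begin{enumerate}[label=(\roman*)]
\item the process~\eqref{eq:SDE} has a unique QSD $\mu^\star$ in $D$;
\item the algorithm, which accesses the data through evaluations of $b$, $a$ and $\one_D$, halts almost surely and returns a point with law $\mu^\star$;
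\item its expected cost is at most $C$.
\end{enumerate}
\end{theo}

The same program serves for all coefficients in the class. In particular, it is given neither $\lambda^\star$ nor an eigenfunction.

\subsection{The kinetic Langevin process}

Let now $Y_t=(q_t,p_t)\in\R^d\times\R^d$ solve
\begin{equation}\label{eq:Lang}
\dd q_t=p_t\,\dd t,\qquad \dd p_t=(F(q_t)-\gamma p_t)\,\dd t+\dd B_t,\qquad D=\Oc\times\R^d .
\end{equation}
Here $\gamma\in\R$, and the noise intensity is set to $1$ by the choice of the unit of length.
\begin{enumerate}[label=$\mathbf{(H_{\arabic*})}$,start=3]
\item\label{H3} $\Oc=\{\phi>0\}$ is non-empty, bounded and connected, where $\phi\in\mathcal C^2(\R^d)$ has bounded first and second derivatives and $\nabla\phi\ne0$ on $\{\phi=0\}$.
\item\label{H4} $F$ is measurable and $|F|\le\Theta$ on $\R^d$.
\end{enumerate}
Every bounded $\mathcal C^2$ domain is of this form. The force need not be a gradient. By Girsanov's theorem, \eqref{eq:Lang} has a unique weak solution, which is strong Markov. For smooth $F$, existence and uniqueness of the QSD are due to Leli\`evre, Ramil and Reygner~\cite{LRR}.

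\begin{theo}[Exact sampling, kinetic case]\label{th:kin}
Fix $\gamma$, $\Theta$ and a function $\phi$ satisfying~\ref{H3}. There are an algorithm, which accesses the data through evaluations of $F$, $\phi$ and $\nabla\phi$, and a constant $C<\infty$ with the following property. For every $F$ satisfying~\ref{H4}, the process~\eqref{eq:Lang} has a unique QSD $\mu^\star$ in $D$, and the algorithm returns a point with law $\mu^\star$ at expected cost at most $C$.
\end{theo}

\begin{cor}[Unbiased estimation]\label{cor:MC}
In the setting of either theorem, let $X_1,X_2,\ldots$ be the outputs of independent runs and let $f$ be bounded and measurable. Then $n^{-1}\sum_{i\le n}f(X_i)$ has expected cost at most $Cn$, mean $\mu^\star(f)$ and variance at most $\|f\|_\infty^2/n$, and it satisfies the central limit theorem. Moreover one can generate, at expected cost at most $C$, a random variable $\widehat\lambda$ with $\E[\widehat\lambda]=\lambda^\star$ and $\E[\widehat\lambda^2]\le C$.
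\end{cor}

The order $n^{-1/2}$ cannot be improved uniformly over bounded functions known through their values. This is already so for integration against a known density~\cite{Nov}.

\subsection{Reduction to a killed chain}

Both theorems are deduced from a statement on general state spaces. Let
\[
Q(x,\dd y)=R(x,\dd y)+s(x)\pi(\dd y)
\]
be a sub-Markov kernel on a standard Borel space $E$, where $R$ is a nonnegative kernel, $s\ge0$, and $\pi$ is a probability measure. Set
\[
\rho:=\lim_{n\to\infty}\|Q^n\one\|_\infty^{1/n},\qquad G_u:=\sum_{n\ge0}u^{-n-1}R^n\quad(u>0).
\]
\begin{enumerate}[label=$\mathbf{(H_{\arabic*})}$,start=5]
\item\label{H5} $\rho>0$, and $G_\rho\one\le M$ for a known constant $M$.
\item\label{H6} One can draw from $\pi$ at mean cost at most $\bar\cost$. A \emph{step routine}, on input $x$, reports a regeneration with probability $s(x)$, returns a point in $\dd y$ with probability $R(x,\dd y)$, and fails otherwise. Its mean cost is at most $\cost(x)\in[1,\infty]$, where $\pi(\cost)\le\bar\cost$ and $R\cost\le\bar\cost$.
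\end{enumerate}
The behaviour of the routine where $\cost=\infty$ is irrelevant, since almost surely no such point is produced.

\begin{theo}[Exact sampling of the principal eigenmeasure]\label{th:chain}
Under~\ref{H5} and~\ref{H6}, there is a unique probability measure $\mu^\star$ with $\mu^\star Q=\rho\mu^\star$. An algorithm which uses only $M$ and the routines of~\ref{H6} returns a point with law $\mu^\star$ at expected cost at most $(2M)^{C}\bar\cost$, where $C$ is an absolute constant.
\end{theo}

The proofs address three difficulties.

\medskip
$\rhd$ \textit{The eigenvalue is unknown.} The measure $\mu^\star$ is proportional to $\pi G_\rho$, and replacing $\rho$ by an estimate creates a bias. However, a coin with probability of heads $\rho$ suffices to sample $\pi G_\rho$. We first build a coin whose probability $r$ is unknown but certainly lies just above $\rho$. A secant formula then expresses a $\rho$-coin through the $r$-coin and through itself. The recursive calls are so rare that they form a subcritical branching process.

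\medskip
$\rhd$ \textit{Rough elliptic coefficients.} We write the Green operator as $\sum_n gk^n$ with explicit nonnegative kernels $g$ and $k$. The mass of $k$ may exceed one, and the steps accumulate at the boundary. A Hardy-type inequality provides a weight for which the series converges uniformly.

\medskip
$\rhd$ \textit{The kinetic boundary.} We construct a stopping time $T$ for which the law of $(T,Y_T)$ is explicit, and before which the position cannot leave $\Oc$ and come back. These steps shrink only at large velocities and near the points where the velocity is tangent to the boundary. That set is thin enough for the mean number of steps to be finite.

\subsection{Related work and practical implementation}

Perfect sampling of stationary laws goes back to~\cite{AGT,PW}. For killed processes, the closest results we know are the backward construction of stationary Fleming--Viot systems in~\cite{FM}, when a Doeblin coefficient exceeds the killing rate, and the perfect sampler of Lee, Doucet and {\L}atuszy\'nski~\cite{LDL} for Feynman--Kac laws on a finite horizon. Exact simulation of diffusions on a finite horizon is studied in~\cite{BR,BZ} and recently in~\cite{BJL,CCRZ}. We know of no earlier exact sampler for the QSDs of Theorems~\ref{th:ell} and~\ref{th:kin}.

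Several ingredients are borrowed. The formula $\mu^\star\propto\pi G_\rho$ is classical~\cite{Num,GD}. Bernoulli factories come from~\cite{KO,NP}, and we use Huber's~\cite{Hub}. Exact sampling by a subcritical recursion appears in~\cite{AJ}. Levi functions with a nonnegative remainder underlie the walk on ellipsoids for smooth coefficients~\cite{ENS}, and Lemma~\ref{lem:barrier} is a strong barrier estimate in the spirit of~\cite{Anc}. The kinetic step is related to mean value formulas on level sets of the fundamental solution~\cite{GL}, and to Rost's embedding theorem~\cite{Rost}.

Our results are about complexity. The constants are large and not optimized, we claim no good dependence on $d$, and we do not suggest that the algorithms compete in their present form with the scheme of~\cite{PR} at moderate accuracy. On the other hand, nothing is stored from one sample to the next, so the memory growth discussed in~\cite[Section~1.5]{PR} does not occur.

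\subsection{Organization of the article and notation}

Theorems~\ref{th:chain}, \ref{th:ell} and~\ref{th:kin} are proved in Sections~\ref{s:chain}, \ref{s:ell} and~\ref{s:kin}, respectively. Corollary~\ref{cor:MC} is proved in Section~\ref{s:cor}.

A \emph{$p$-coin} is a routine which returns heads with probability $p$. A \emph{sampler} for a sub-Markov kernel $K$ is a routine which, on input $x$, returns a point in $\dd y$ with probability $K(x,\dd y)$ and fails otherwise. Samplers can be composed and mixed. Every call uses fresh randomness. As in Wald's identity, an expected total cost is therefore the expected sum of the mean costs of the calls made. We identify a kernel with its Lebesgue density when it has one.

\section{Proof of Theorem~\ref{th:chain}}\label{s:chain}

Making each step fail with probability $1/2$ replaces $(\rho,M)$ by $(\rho/2,2M)$ and preserves the eigenmeasures. In Subsections~\ref{ss:spec}--\ref{ss:exact} we may thus assume $\rho\le1/2$, so that $M\ge1/\rho\ge2$. Constants in $O(\cdot)$ and degrees of polynomials are absolute.

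\subsection{Spectral preliminaries}\label{ss:spec}

Set $\varphi(u):=\pi G_us$.

\begin{lem}[Renewal formula]\label{lem:spec}
We have $G_u\one\le2M$ for $u\ge\rho-1/(2M)$, and $\varphi(\rho)=1$. The measure $\mu^\star:=\pi G_\rho/\pi G_\rho\one$ is the only probability measure with $\mu^\star Q=\rho\mu^\star$. If $s>0$ everywhere, it is the only probability measure $\mu$ such that $\mu Q$ is a multiple of $\mu$.
\end{lem}

\begin{proof}
The first claim follows from monotonicity if $u\ge\rho$, and from $G_u=\sum_{j\ge0}(\rho-u)^jG_\rho^{j+1}$ otherwise. In particular $\varphi$ is continuous near $\rho$. Decomposing along regenerations gives
\[
\sum_{n\ge0}u^{-n-1}Q^n\one=G_u\one+G_us\;\pi G_u\one\sum_{j\ge0}\varphi(u)^j .
\]
The left-hand side is bounded for $u>\rho$ and unbounded for $u<\rho$. If $\varphi(\rho)<1$, the right-hand side is bounded for some $u<\rho$. If $\varphi(\rho)>1$, its integral against $\pi$ is infinite for some $u>\rho$. Hence $\varphi(\rho)=1$.

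It follows that $\pi G_\rho Q=\pi G_\rho R+\pi=\rho\,\pi G_\rho$. Conversely, $\mu Q=\rho\mu$ reads $\mu(\rho-R)=\mu(s)\pi$, whence $\mu=\mu(s)\pi G_\rho$. Finally, $h:=G_\rho s\ge s$ is bounded and $Qh=\rho h$. If $s>0$ and $\mu Q=\rho'\mu$, integrating $h$ gives $\rho'=\rho$.
\end{proof}

\subsection{Operations on samplers}

We use the following result of Huber~\cite[Theorem~1]{Hub}. Given $\Lambda>1$ and $\eps\in(0,1)$, an explicit algorithm turns any $p$-coin with $\Lambda p\le1-\eps$ into a $\Lambda p$-coin, using at most $9.5\Lambda/\eps$ flips on average. It performs $O(1)$ operations per flip.

\begin{lem}[Amplification and division]\label{lem:fact}
\begin{enumerate}[label=(\roman*)]
\item If $K$ has a sampler, $\Lambda>1$ and $\Lambda K\one\le1-\eps$, then $\Lambda K$ has a sampler which, on input $x$, calls that of $K$ at $x$ on average $O(\Lambda/\eps)$ times.
\item If $c$ is known and $0<c\le p/2$, a $(c/p)$-coin is obtained from $O(c^{-2})$ flips of a $p$-coin on average.
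\end{enumerate}
\end{lem}

\begin{proof}
(i) The sampler provides a $K\one(x)$-coin, hence a $\Lambda K\one(x)$-coin. On tails, fail. On heads, call the sampler until it returns a point, and output that point. The second stage makes at most $\Lambda$ calls on average.

(ii) This is~\cite[Proposition~1]{LDL}. Since $p':=(1-p)/(1-c)\le1-c$, a $p'$-coin needs $O(1/c)$ flips. Draw $J$ with $\P(J=j)=c(1-c)^j$, $j\ge0$, and return heads if $J$ flips of the $p'$-coin all give heads. This has probability $c/(1-(1-c)p')=c/p$.
\end{proof}

\begin{lem}[Sampling a Neumann series]\label{lem:series}
Let $K$ be a nonnegative kernel such that $U:=\sum_{n\ge0}K^n$ satisfies $U\one\le m$. Let $\Lambda\ge2$ be an integer. Suppose that a routine, on input $x$, returns a list of at most $\Lambda$ points with mean counting measure $K(x,\cdot)$, at mean cost at most $\cost'(x)$, where $\cost'\ge1$.
\begin{enumerate}[label=(\roman*)]
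\item The total population $\mathcal T$ of the associated branching process satisfies $\E_x[\mathcal T^2]\le\Lambda^2m^3$.
\item $U/(2m)$ has a sampler which makes $O(\Lambda^5m^6)$ calls to the routine on average, and has mean cost $O(\Lambda^5m^5)\,U\cost'(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\E_x[\mathcal T]\le m$. Sort the ordered pairs of individuals by their last common ancestor. Each individual accounts for at most $2m+\Lambda(\Lambda-1)m^2\le\Lambda^2m^2$ pairs in conditional mean, which gives the bound.

(ii) Let $N:=\lceil4\Lambda^2m^3\rceil$. Explore the population breadth first, revealing the children of one individual at a time. Stop when $N$ individuals have been explored or none is left. Let $U_0(x,\cdot)$ be the mean counting measure of the explored individuals, and $V(x,\cdot)$ that of the individuals revealed but not explored. The branching property gives $U=U_0+VU$. Unexplored individuals exist only if $\mathcal T>N$, so
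\[
V\one(x)\le\E_x[\mathcal T;\,\mathcal T>N]\le\E_x[\mathcal T^2]/N\le1/4 .
\]
Therefore
\begin{equation}\label{eq:U}
\frac{U}{2N}=\sum_{j\ge0}2^{-j-1}(2V)^j\,\frac{U_0}{N}.
\end{equation}
The two lists have at most $N$ and $N\Lambda$ entries. Picking a uniform slot, and failing if it is empty, gives samplers for $U_0/N$ and $V/(N\Lambda)$. Lemma~\ref{lem:fact} then gives a sampler for $2V$, which uses $O(N\Lambda)$ explorations, each of mean cost $O(U_0\cost')$. So~\eqref{eq:U} provides a sampler for $U/(2N)$ with mean cost $O(N\Lambda)\sum_jV^jU_0\cost'=O(N\Lambda)\,U\cost'$. Amplify it by the factor $N/m$. The number of calls is bounded in the same way, with $\one$ in place of $\cost'$.
\end{proof}

We apply this to $K_u:=(1-u)I+R$, where $u\in(0,1]$. Expanding the powers gives $\sum_nK_u^n=G_u$. The individual $x$ has at most two children: a copy of itself if a $u$-coin gives tails, and the point returned by the step routine, if any. Thus:
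\begin{equation}\label{eq:Gu}
\text{if $u\in[\rho,1]$, then $G_u/(2M)$ has a sampler using $O(M^6)$ flips of a $u$-coin on average.}
\end{equation}
The value of $u$ need not be known.

\subsection{A coin slightly above $\rho$}

An estimate of $\rho$ is wrong with positive probability, but its expectation obeys deterministic bounds. We therefore recompute the estimate at every flip.

\begin{lem}[Approximate coin]\label{lem:approx}
Let $0<\eps\le1/(4M)$. There is an $r$-coin with $\rho+\eps\le r\le\rho+6\eps$, whose mean cost is at most $\bar\cost$ times a polynomial in $M$ and $1/\eps$.
\end{lem}

\begin{proof}
Let $n:=\lceil64M^3/\eps\rceil$. For a given number $u\in(0,1]$, explore at most $n$ individuals of the branching process with kernel $K_u$, starting from a root with law $\pi$. Flip an $s(y)$-coin at each explored individual $y$, and let $Z_u\in[0,n]$ be the number of heads. This makes at most $2n$ steps. They start from the root or from the outputs of at most $n$ earlier steps, so their mean cost is at most $2n(n+1)\bar\cost$.

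Always $\E[Z_u]\le\varphi(u)$. If $u\ge\rho-2\eps$, Lemmas~\ref{lem:spec} and~\ref{lem:series} give $\E[\mathcal T;\,\mathcal T>n]\le32M^3/n$, so that $\E[Z_u]\ge\varphi(u)-\eps/2$. Since $u\varphi(u)$ is nonincreasing and $\varphi(\rho)=1$,
\[
\E[Z_u]\le1-\eps\quad\text{if }u\ge\rho+\eps,\qquad \E[Z_u]\ge1+\eps/2\quad\text{if }\rho-2\eps<u\le\rho-\eps .
\]
For each multiple $u$ of $\eps$ in $(0,1]$, average $\lceil4n^2/\eps^4\rceil$ independent copies of $Z_u$. Take the largest $u$ whose average is at least $1$, or $0$ if there is none, and let $\widehat\rho$ be its minimum with $1/2$. By Chebyshev's inequality, with probability at least $1-\eps$ all averages are within less than $\eps/2$ of their means. In that case $\rho-2\eps<\widehat\rho<\rho+\eps$. Hence $\rho-3\eps\le\E[\widehat\rho]\le\rho+2\eps$. Return heads with probability $\widehat\rho+4\eps\le1$.
\end{proof}

\subsection{An exact coin and completion of the proof}\label{ss:exact}

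\begin{prop}[Exact coin]\label{prop:coin}
There is a $\rho$-coin whose mean cost is at most $\bar\cost$ times a polynomial in $M$.
\end{prop}

\begin{proof}
Take the $r$-coin of Lemma~\ref{lem:approx}, with $\eps$ to be fixed below, and set
\[
\Delta:=1-\varphi(r),\qquad S:=r\,\pi G_\rho G_rs .
\]
The resolvent identity $G_\rho-G_r=(r-\rho)G_\rho G_r$ gives $\Delta=(r-\rho)S/r$, that is,
\begin{equation}\label{eq:secant}
\rho=r\Big(1-2\Delta\cdot\frac1{2S}\Big).
\end{equation}
Since $rG_rs\ge s$, we have $S\ge\varphi(\rho)=1$. Also $S\le rM^2$. Consequently $\eps\le\Delta\le6\eps M^2$.

\medskip
\emph{Step~1: a $1/(2S)$-coin, given a $\rho$-coin.} Flip the $r$-coin, draw from $\pi$, apply the samplers~\eqref{eq:Gu} for $G_\rho/(2M)$ and $G_r/(2M)$, and flip an $s$-coin at the resulting point. All stages succeed with probability $S/(4M^2)$. Lemma~\ref{lem:fact}(ii) with $c=1/(8M^2)$ yields a $1/(2S)$-coin. The mean number of flips of the $\rho$-coin is at most some $n_0=O(M^{10})$, with $n_0\ge1$, which \emph{does not depend on $\eps$}. We now fix $\eps:=1/(24M^2n_0)$, so that $2\Delta n_0\le1/2$.

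\medskip
\emph{Step~2: a $2\Delta$-coin, without a $\rho$-coin.} A draw from $\pi$, the sampler for $G_r/(2M)$ and an $s$-coin give a $\varphi(r)/(2M)$-coin. Since $\varphi(r)\le1-\eps$, we can amplify it to a $\varphi(r)$-coin. Exchange heads and tails, and amplify by the factor $2$.

Apart from the flips of the $\rho$-coin, both constructions have mean cost at most $\bar\cost$ times a polynomial in $M$. Indeed, for $u\ge\rho$,
\begin{equation}\label{eq:Gc}
G_u\cost=u^{-1}(\cost+G_uR\cost)\le M\cost+M^2\bar\cost .
\end{equation}
So $\pi G_\rho\cost$, $\pi G_r\cost$ and $\pi G_\rho G_r\cost$ are $O(M^3\bar\cost)$, and Lemmas~\ref{lem:fact}--\ref{lem:approx} apply.

\medskip
\emph{Step~3: the recursion.} Define the routine \textsc{Coin} as follows.
\begin{enumerate}[label=\arabic*.]
\item Flip the $r$-coin. On tails, return tails.
\item Flip the $2\Delta$-coin. On tails, return heads.
\item Run Step~1, using \textsc{Coin} as the $\rho$-coin, and return the opposite outcome.
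\end{enumerate}
Let $\textsc{Coin}_0$ be an ideal $\rho$-coin of zero cost. Let $\textsc{Coin}_{j+1}$ be the routine above with its recursive calls answered by $\textsc{Coin}_j$. By~\eqref{eq:secant} and induction, each $\textsc{Coin}_j$ is a $\rho$-coin. Line~3 is reached with probability at most $2\Delta$, so $\textsc{Coin}_{j+1}$ calls $\textsc{Coin}_j$ at most $1/2$ times on average. Hence $\textsc{Coin}_j$ makes at most $2^{-j}$ ideal flips on average, and its mean cost is at most $2\cost_0$, where $\cost_0$ is the mean cost of $\textsc{Coin}_1$.

Run \textsc{Coin} and $\textsc{Coin}_j$ with the same random numbers. The two runs coincide unless an ideal flip is made, which has probability at most $2^{-j}$. Letting $j\to\infty$ shows that \textsc{Coin} halts almost surely and is a $\rho$-coin. By monotone convergence its mean cost is at most $2\cost_0$.
\end{proof}

To sample $\mu^\star$, draw from $\pi$ and apply the sampler for $G_\rho/(2M)$, and repeat both until a point is returned. Each attempt succeeds with probability at least $1/(2M)$. By Lemma~\ref{lem:spec} the output has law $\mu^\star$. The cost bound follows from Lemma~\ref{lem:series}, \eqref{eq:Gc} and Proposition~\ref{prop:coin}. This proves Theorem~\ref{th:chain}.\qed

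\subsection{Two tools for the applications}

\begin{lem}[A criterion for~\ref{H5}]\label{lem:crit}
Suppose that, for some $\eta,C_0>0$ and all measurable $0\le f\le1$,
\begin{equation}\label{eq:crit}
\pi(s)\ge2\eta,\qquad \|Qf\|_\infty\le\eta+C_0\,\pi Qf,\qquad Q\one\le\eta+C_0s .
\end{equation}
Then $\rho\ge2\eta$, and~\ref{H5} holds with $M=(1+2C_0(1+C_0))/\eta$.
\end{lem}

\begin{proof}
Since $\pi Q^n\one\ge\pi(s)^n$, we have $\rho\ge2\eta$. For $r>\rho$, the function $f:=\sum_nr^{-n}Q^n\one$ is bounded and $f=1+Qf/r$. By~\eqref{eq:crit}, $\|f\|_\infty\le1+\|f\|_\infty/2+C_0\pi(f)$. As $\pi(f)\ge1$, this gives $\|f\|_\infty\le2(1+C_0)\pi(f)$. Now
\[
(r-R)f\ge\pi(f)s,\qquad (r-R)\one\ge\eta-C_0s .
\]
Apply $\sum_{n<N}r^{-n-1}R^n$ to both inequalities, telescope, and let $N\to\infty$. We get $G_rs\le2(1+C_0)$, and then $\eta G_r\one\le1+C_0G_rs$. Let $r\downarrow\rho$.
\end{proof}

\begin{lem}[Back to continuous time]\label{lem:cont}
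Let $Q$ be either $P^D_1$ or a positive multiple of $\int_0^\infty P^D_t\dd t$. If~\ref{H5} holds and $s>0$ everywhere, then $\mu^\star$ is the unique QSD of $Y$ in $D$.
\end{lem}

\begin{proof}
Every QSD is an eigenmeasure of $Q$, hence equals $\mu^\star$ by Lemma~\ref{lem:spec}. Conversely, $P^D_t$ commutes with $Q$, so $\mu^\star P^D_t=c_t\mu^\star$ by the same lemma. The function $c_t$ is multiplicative and tends to $1$ at $0$, so it is an exponential.
\end{proof}

\section{Proof of Theorem~\ref{th:ell}}\label{s:ell}

After rescaling, we assume that $D$ has diameter at most $1$. In this section the positive constants $c,C$ depend only on $(D,\alpha,\Theta)$. We write
\[
L=\tfrac12a:\nabla^2+b\cdot\nabla,\qquad A=\int_0^\infty P^D_t\dd t,\qquad \psi(x)=\mathrm{dist}(x,\partial D).
\]

\subsection{Preliminary material}

We use the support theorem in the form of~\cite[Theorem~I.8.5]{Bass}. If $\sigma$, $\sigma^{-1}$ and $b$ are bounded, and $\omega$ is a continuous path from $x$, then $\P_x(\sup_{[0,t]}|Y-\omega|<\eps)$ is bounded below by a positive constant which depends only on these bounds, on $t$, $\eps$ and the modulus of continuity of $\omega$. As $D$ is connected, for every compact $K\subset D$ and ball $B\subset D$ we get, uniformly under~\ref{H2},
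\begin{equation}\label{eq:irr}
\inf_KA\one_B\ge c_{K,B}>0 .
\end{equation}

\begin{lem}[Barrier estimate]\label{lem:barrier}
For $0<r\le1$, we have $A\one_{\{\psi\le r\}}\le Cr^2$. Moreover $A(\psi^{\beta-2})\le C\psi^\beta$ for some $\beta\in(0,1)$ depending only on $(D,\alpha,\Theta)$.
\end{lem}

\begin{proof}
Let $\psi(x)\le r\le1$. By~\ref{H1}, $B(x,2r)\setminus D$ contains a ball of radius $\kappa r$. The support theorem, applied to $r^{-1}(Y_{r^2t}-x)$, shows that with probability at least some $c_0>0$, the process leaves $D$ by time $r^2$, and before $\psi(Y)$ reaches $4r$.

Cover the time spent in $\{\psi\le r\}$ by successive intervals of length $r^2$ which begin in this set. During each of them the process is killed with conditional probability at least $c_0$. Hence $A\one_{\{\psi\le r\}}\le r^2/c_0$.

Choose $\beta\in(0,1)$ with $4^{-2\beta}\ge1-c_0$. By the strong Markov property at the levels $4^j\psi(x)$, the probability that $\psi(Y)$ exceeds $r/2$ before $\tau_D$ is at most $C(\psi(x)/r)^{2\beta}$. So
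\[
A\one_{\{r/2<\psi\le r\}}\le Cr^2\min\{1,(\psi/r)^{2\beta}\}.
\]
Multiply by $r^{\beta-2}$ and sum over $r=2^{-j}$, $j\ge0$.
\end{proof}

The algorithm cannot evaluate $\psi$, so we define a substitute. Say that $r$ \emph{passes at $x$} if all points of the grid $x+(\kappa r/\sqrt d)\mathbb Z^d$ in $B(x,2r)$ belong to $D$. This takes a bounded number of membership tests. Every $r\le\psi(x)/2$ passes and, by~\ref{H1}, no $r\in[\psi(x),1]$ does. Let $\delta(x)$ be the largest $r\in\{1,\frac12,\frac14,\ldots\}$ which passes. Then $\delta$ is measurable, $\psi/4\le\delta\le\psi$, and
\begin{equation}\label{eq:slow}
|y-z|\le\delta(z)/2\quad\Longrightarrow\quad\delta(z)/8\le\delta(y)\le6\delta(z).
\end{equation}
Each point will be stored with its value of $\delta$. By~\eqref{eq:slow}, $\delta(y)$ is then computed from $\delta(z)$ at bounded cost. Our proposal density is the probability density in $y$
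\[
\env(z,y):=c_{d,\alpha}\,\delta(z)^{-\alpha}|z-y|^{\alpha-d}\one_{\{|z-y|\le\delta(z)/2\}} .
\]
It can be sampled at bounded cost. For $\vartheta\in(0,1/2)$, its part on $\{|z-y|\le\vartheta\delta(z)\}$ has mass $(2\vartheta)^\alpha$. Hence, for $f\ge0$ and $B_z:=B(z,\delta(z)/2)$,
\begin{equation}\label{eq:split}
\env f(z)\le C\vartheta^\alpha\sup_{B_z}f+C\vartheta^{\alpha-d}\delta(z)^{-d}\int_{B_z}f .
\end{equation}

\subsection{A nonnegative parametrix}

Let $\ell_0\in(0,1)$ be a small constant and let $\omega_d$ be the area of the unit sphere, with $\omega_1=2$. For $y\in D$, set $\ell=\ell_0\delta(y)$ and
\[
\xi=|a(y)^{-1/2}(z-y)|,\qquad \Psi(t)=\big(1-(t/\ell)^\alpha\big)_+^2,\qquad n_y=\frac1{\omega_d\sqrt{\det a(y)}} .
\]
For $z\ne y$, define
\[
g(z,y):=2n_y\int_\xi^\infty\Psi(t)\,t^{1-d}\dd t,\qquad k(z,y):=L_zg(z,y).
\]
The function $g(\cdot,y)$ is $\mathcal C^2$ away from $y$. Both kernels are elementary expressions in $z-y$, $a(y)$, $a(z)$, $b(z)$ and $\delta(y)$. No derivative of the coefficients appears.

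\begin{lem}[Bounds on the kernels]\label{lem:kern}
If $\ell_0$ is small enough, then
\[
0\le k\le C\env,\qquad 0\le g(z,y)\le C\delta(z)^2\env(z,y).
\]
Moreover there is $c_1\in(0,1/2)$ such that $k(z,y)\ge c\,\delta(z)^{-d}$ and $g(z,y)\ge c\,\delta(z)^{2-d}$ whenever $0<|z-y|\le c_1\delta(z)$.
\end{lem}

\begin{proof}
For small $\ell_0$, the condition $\xi\le\ell$ forces $|z-y|\le\delta(y)/12$, and hence $|z-y|\le\delta(z)/2$. Derivatives being taken in $z$, we have $a(y)\nabla\xi\cdot\nabla\xi=1$, $a(y):\nabla^2\xi=(d-1)/\xi$ and $\nabla g=-2n_y\Psi(\xi)\xi^{1-d}\nabla\xi$. Thus
\[
\tfrac12a(y):\nabla^2g=n_y|\Psi'(\xi)|\,\xi^{1-d}=:k_0,\qquad |\Psi'(\xi)|=2\alpha\ell^{-\alpha}\xi^{\alpha-1}\big(1-(\xi/\ell)^\alpha\big)_+ .
\]
In particular $\Psi\le C\ell^\alpha\xi^{1-\alpha}|\Psi'|$. By~\ref{H2}, with constants independent of $\ell_0$,
\[
|k-k_0|\le C\xi^\alpha|\nabla^2g|+C|\nabla g|\le C\xi^{1-d}\big(\xi^\alpha|\Psi'|+\xi^{\alpha-1}\Psi+\Psi\big)\le C\ell^\alpha k_0 .
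\]
Fix $\ell_0$ so that $k_0/2\le k\le3k_0/2$. The bounds on $k$ now follow from the formula for $k_0$ and~\eqref{eq:slow}, if $c_1$ is so small that $|z-y|\le c_1\delta(z)$ implies $\xi\le\ell/2$. For $g$, use $\int_\xi^\ell t^{1-d}\dd t\le\ell^{2-\alpha}\xi^{\alpha-d}$ for the upper bound, and integrate over $[\ell/2,3\ell/4]$ for the lower bound.
\end{proof}

\begin{lem}[Parametrix identity]\label{lem:param}
$A=g+Ak$ as kernels on $D$.
\end{lem}

\begin{proof}
Let $\zeta$ be smooth and nondecreasing, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Define $g_\eps$ like $g$, with $\Psi(t)\zeta(t/\eps)$ in place of $\Psi(t)$. Then $g_\eps(\cdot,y)\in\mathcal C^2_c(D)$ and $L_zg_\eps=\zeta(\xi/\eps)k-j_\eps$, where
\[
j_\eps(z,y)=n_y\Psi(\xi)\,\xi^{1-d}\,\eps^{-1}\zeta'(\xi/\eps)\;a(z)\nabla\xi\cdot\nabla\xi .
\]
Let $f\in\mathcal C_c(D)$. Dynkin's formula gives $g_\eps(\cdot,y)=-A[L_zg_\eps(\cdot,y)]$. Integrating against $f(y)\dd y$,
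\[
g_\eps f=A(j_\eps f)-A\big((\zeta(\xi/\eps)k)f\big).
\]
We have $0\le j_\eps\le C\eps^{-d}\one_{\{|z-y|\le C\eps\}}$. Substituting $y=z+\eps a(z)^{1/2}w$ and using the continuity of $a$, we find that, boundedly in $z$,
\[
j_\eps f(z)\longrightarrow f(z)\,\omega_d^{-1}\int_{\R^d}|w|^{1-d}\zeta'(|w|)\dd w=f(z).
\]
Since $A\one\le C$, dominated convergence yields $gf=Af-Akf$. The three kernels are finite, so the identity follows.
\end{proof}

\subsection{Summation of the series}

Let $W:=\delta^{\beta-2}\ge1$, with $\beta$ given by Lemma~\ref{lem:barrier}.

\begin{lem}[Weighted bound]\label{lem:sum}
We have $\sum_{n\ge0}k^nW\le CW$ and $A=g\sum_{n\ge0}k^n$.
\end{lem}

\begin{proof}
Let $W_n:=\sum_{j<n}k^jW$. By~\eqref{eq:slow}, $kW\le CW$, so $N_n:=\sup W_n/W$ is finite. Iterating Lemma~\ref{lem:param} gives
\[
gW_n+Ak^nW=AW\le C\delta^\beta .
\]
By the lower bound on $g$, the integral of $W_n$ over $B(z,c_1\delta(z))$ is at most $C\delta(z)^dW(z)$. The same holds over $B_z$, which is covered by a bounded number of such balls with centres in $B_z$. Then~\eqref{eq:split} and $W_n\le W+kW_n$ give
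\[
N_n\le1+C\vartheta^\alpha N_n+C\vartheta^{\alpha-d}.
\]
Choosing $\vartheta$ small bounds $N_n$ uniformly in $n$. Hence $k^nW\to0$ and $k^nW\le CW$. By dominated convergence $Ak^n\one\le Ak^nW\to0$, which proves the second claim.
\end{proof}

\subsection{Completion of the proof}

\emph{Step~1: a sampler for a multiple of $A$.} If a computable density is at most $C\env$, then its quotient by $C$ has a sampler of bounded cost: propose from $\env$, and accept or fail. This applies to $g(z,y)W(y)$ and to $K(z,y):=k(z,y)W(y)/W(z)$. For an integer $\Lambda\ge2$ large enough, the points returned by $\Lambda$ independent calls to the sampler of $K/\Lambda$ have mean counting measure $K(z,\cdot)$. By Lemma~\ref{lem:sum}, $U:=\sum_nK^n$ satisfies $U\one\le C$, and
\[
A(x,\dd y)=\int_D g(x,z)W(z)\,U(z,\dd y)\,\frac1{W(y)}\,\dd z .
\]
Lemma~\ref{lem:series}, followed by an acceptance with probability $1/W(y)$, gives a sampler for $A/C$. Its mean cost is bounded uniformly in $x$.

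\medskip
\emph{Step~2: regeneration.} Call a ball $B$ \emph{small} if $\overline B\subset D$ and $|z-y|\le c_1\delta(z)$ for all $z,y\in B$. Every point of $D$ is the centre of a small ball. By Lemma~\ref{lem:kern} and $\delta\le1$, there is $c_2>0$ such that $k\ge c_2$ on $B\times B$, off the diagonal, for every small ball $B$. Fix one, let $\pi$ be uniform on $B$, and set $k_1:=k-c_2\one_{B\times B}$. For a large constant $\Lambda_1$, put
\[
Q:=\frac A{\Lambda_1},\qquad R:=\frac{g+Ak_1}{\Lambda_1},\qquad s:=\frac{c_2|B|}{\Lambda_1}A\one_B .
\]
Then $Q=R+s\otimes\pi$ is sub-Markov. By Step~1 we have a sampler for $2R$ and a $2s(x)$-coin. Choosing between them with a fair coin gives the step routine of~\ref{H6}, with $\cost$ constant.

\medskip
\emph{Step~3: verification of~\eqref{eq:crit}.} By~\eqref{eq:irr}, $s$ is bounded below on every compact subset of $D$. So $s>0$, and $\pi(s)\ge2\eta$ for a constant $\eta>0$. Since $A\one\le AW\le C\psi^\beta$, we have $Q\one\le\eta$ outside a fixed compact set. This gives the third inequality.

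Let $0\le f\le1$, $\vartheta\in(0,1/2)$ and $K_\vartheta:=\{\psi\ge\vartheta/2\}$. On $\{\psi>\vartheta\}$, \eqref{eq:split} gives $\env f\le C\vartheta^\alpha+C\vartheta^{-2d}\int_{K_\vartheta}f$. Elsewhere $\env f\le1$. As $Af=gf+Akf\le C\delta^2\env f+CA\env f$, Lemma~\ref{lem:barrier} yields
\[
\|Af\|_\infty\le C\vartheta^\alpha+C\vartheta^{-2d}\int_{K_\vartheta}f .
\]
Fix $\vartheta$ so that the first term is at most $\eta\Lambda_1$, and cover $K_\vartheta$ by finitely many small balls $B_i$. Then $Af\ge Akf\ge c_2A\one_{B_i}\int_{B_i}f$, so~\eqref{eq:irr} gives $\int_{K_\vartheta}f\le C\pi Af$. This is the second inequality.

\medskip
By Lemma~\ref{lem:crit}, \ref{H5} holds with a constant $M$ depending only on $(D,\alpha,\Theta)$. Theorem~\ref{th:ell} follows from Theorem~\ref{th:chain} and Lemma~\ref{lem:cont}.\qed

\section{Proof of Theorem~\ref{th:kin}}\label{s:kin}

In this section the positive constants $c,C$ depend only on $(\phi,\gamma,\Theta)$. We write $P_t$ for the semigroup of~\eqref{eq:Lang} without killing. For $x=(q,p)$, set
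\[
v(x):=p\cdot\nabla\phi(q),\qquad \varrho(x):=\min\{1,\,|v(x)|+|\phi(q)|^{1/3}\},\qquad \ell(x):=\frac{\ell_0\,\varrho(x)}{1+|p|},
\]
where $\ell_0\in(0,1)$ is a small constant. Along trajectories, $\frac{\dd}{\dd t}\phi(q_t)=v(Y_t)$. The function $\ell$ is continuous, and positive on $D$.

\subsection{Construction of the step}

Fix $x=(q,p)\in D$ and write $\ell=\ell(x)$. For $t>0$ and $y=(q',p')$, the transition density of~\eqref{eq:Lang} when $F=0$ and $\gamma=0$ is
\[
\Gamma(t,y)=\Big(\frac{\sqrt3}{\pi t^2}\Big)^de^{-\mathcal E},\qquad \mathcal E=\frac{|p'-p|^2}{2t}+\frac{6\,|q'-q-t(p+p')/2|^2}{t^3}.
\]
Let $\theta:=\sup_y\Gamma(\ell^2,y)$ and $u:=\Gamma/\theta=(\ell^2/t)^{2d}e^{-\mathcal E}$. With the convex $\mathcal C^2$ function $\Phi(u):=(u-1)_+^3/u^2$, define
\[
g_x(t,y):=\theta\chi(t)\Phi(u),\qquad \chi(t):=\exp\big(-(t/\ell^2)^{1/4}\big),\qquad k_x:=L^*g_x-\partial_tg_x .
\]
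Here $L^*$ is the formal adjoint of the generator. With $\mathbf b:=F(q')-\gamma p'$,
\[
L^*g=-p'\cdot\nabla_{q'}g-\mathbf b\cdot\nabla_{p'}g+\gamma d\,g+\tfrac12\Delta_{p'}g .
\]
Since $F$ depends only on the position, it is not differentiated. Setting $\omega(t):=t^{-3/4}\ell^{-1/2}$ and using the forward equation for $\Gamma$, we get
\begin{equation}\label{eq:k}
k_x=\theta\chi\Big[\Big(\frac\omega4+\gamma d\Big)\Phi(u)+\frac12\Phi''(u)|\nabla_{p'}u|^2-\Phi'(u)\,\mathbf b\cdot\nabla_{p'}u\Big].
\end{equation}
Both $g_x$ and $k_x$ vanish outside $\{u>1\}$. On this set,
\begin{equation}\label{eq:supp}
t<\ell^2,\qquad \mathcal E<2d\log(\ell^2/t),\qquad |p'-p|\le\sqrt{2d}\,\ell .
\end{equation}
Let $\widetilde\Gamma:=4^{-d}\Gamma e^{3\mathcal E/4}$, the Gaussian density with the mean of $\Gamma$ and four times its covariance.

\begin{lem}[Positivity and envelope]\label{lem:pos}
If $\ell_0$ is small enough, then $0\le k_x\le C\omega\widetilde\Gamma\one_{\{t<\ell^2\}}$ and $0\le g_x\le\Gamma$.
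\end{lem}

\begin{proof}
We work on $\{u>1\}$, where $\Phi\le u$, $\Phi'=(u-1)^2(u+2)/u^3$ and $\Phi''=6(u-1)/u^4$. By~\eqref{eq:supp}, $\omega\ge\ell^{-2}$ and $|\mathbf b|\le C\ell_0/\ell$. Also $|\nabla_{p'}u|\le Cu\sqrt{\mathcal E/t}$. These constants do not depend on $\ell_0$.

If $u\le2$, then $(\Phi')^2\le3\Phi\Phi''$, and Young's inequality gives
\[
\Phi'|\mathbf b||\nabla_{p'}u|\le\tfrac12\Phi''|\nabla_{p'}u|^2+C\ell_0^2\,\omega\Phi .
\]
If $u>2$, then $u\Phi'\le4\Phi$, and
\[
\Phi'|\mathbf b||\nabla_{p'}u|\le C\frac{\ell_0}{\ell}\,\Phi\sqrt{\log(\ell^2/t)/t}\le C\ell_0\,\omega\Phi .
\]
As $|\gamma|d\le C\ell_0^2\omega$, \eqref{eq:k} shows that $0\le k_x\le\theta(\omega\Phi+\Phi''|\nabla_{p'}u|^2)$ for small $\ell_0$. Finally $\theta\Phi\le\Gamma\le4^d\widetilde\Gamma$, and
\[
\theta\Phi''|\nabla_{p'}u|^2\le C\Gamma u^{-1/2}\mathcal E/t=C\Gamma(t/\ell^2)^de^{\mathcal E/2}\mathcal E/t\le C\ell^{-2}\widetilde\Gamma .\qedhere
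\]
\end{proof}

\begin{lem}[Mean value identity]\label{lem:mean}
For $t_1>0$ and bounded measurable $f$,
\begin{equation}\label{eq:mean}
P_{t_1}f(x)=\int g_x(t_1,y)f(y)\dd y+\int_0^{t_1}\!\!\int k_x(t,y)P_{t_1-t}f(y)\,\dd y\,\dd t .
\end{equation}
In particular, $k_x$ is a probability density in $(t,y)$.
\end{lem}

\begin{proof}
Suppose first that $F$ is smooth with bounded derivatives and $f\in\mathcal C_c^\infty$. Then $h(t,y)=P_{t_1-t}f(y)$ is a bounded classical solution of the backward equation, and integration by parts gives $\frac{\dd}{\dd t}\int g_xh\,\dd y=-\int k_xh\,\dd y$. As $t\to0$, the support of $g_x(t,\cdot)$ shrinks to $x$. Its mass tends to $1$, because $u-3\le\Phi(u)\le u$. This proves~\eqref{eq:mean} in the smooth case.

In general, take mollifications $F_n\to F$ almost everywhere, with $|F_n|\le\Theta$. Since $q_t$ has a density, Girsanov's theorem shows that the transition kernels converge in total variation. The functions $k_x$ converge almost everywhere and are dominated by Lemma~\ref{lem:pos}. So~\eqref{eq:mean} holds for $f\in\mathcal C_c^\infty$, and it extends as an identity between finite measures. For the last claim, take $f=\one$ and $t_1=\ell^2$.
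\end{proof}

\subsection{Embedding of the step and detection of the exit}

\begin{lem}[Embedding]\label{lem:emb}
Under $\P_x$ there is a randomized stopping time $T$ such that $(T,Y_T)$ has density $k_x$ and $\P_x(T>t,\,Y_t\in\dd y)=g_x(t,y)\dd y$. Almost surely, $T\le\ell^2$ and $|p_t-p|\le\sqrt{2d}\,\ell$ on $[0,T]$.
\end{lem}

\begin{proof}
Let $J:=k_x/g_x$ on $\{g_x>0\}$ and $J:=\infty$ elsewhere, and let $J_n:=\min(J,n)$. Fix $t_1>0$ and a bounded $f\ge0$, and set
\[
h(t,y):=\E\Big[e^{-\int_t^{t_1}J_n(t',Y_{t'})\dd t'}f(Y_{t_1})\,\Big|\,Y_t=y\Big].
\]
Duhamel's formula reads $h(t,\cdot)=P_{t_1-t}f-\int_t^{t_1}P_{t'-t}\big[(J_nh)(t',\cdot)\big]\dd t'$. Insert it in $h(0,x)-\int_0^{t_1}\!\int k_xh$, and use~\eqref{eq:mean} with the horizons $t_1$ and $t'$. This gives
\[
h(0,x)=\int g_x(t_1,y)f(y)\dd y+\int_0^{t_1}\!\!\int(k_x-J_ng_x)\,h\,\dd y\,\dd t\ge\int g_x(t_1,y)f(y)\dd y .
\]
With $I_t:=\int_0^tJ(t',Y_{t'})\dd t'$, letting $n\to\infty$ yields $\E_x[e^{-I_t};\,Y_t\in\dd y]\ge g_x(t,y)\dd y$ for all $t>0$.

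Let $T$ be the first time at which $I_t$ exceeds an independent standard exponential variable. Given the path, the law of $T$ has density $J(t,Y_t)e^{-I_t}$ on the interval where $I_t<\infty$. So the law of $(T,Y_T)$ dominates $Jg_x\one_{\{g_x>0\}}=k_x$. Since $k_x$ has mass one, there is equality. The strong Markov property at $T$ and~\eqref{eq:mean} then identify the law of $Y_t$ on $\{T>t\}$. Finally, $I_t<\infty$ for $t<T$, so $g_x(t,Y_t)>0$ for almost every $t<T$. The last claim follows from~\eqref{eq:supp} and the continuity of the paths.
\end{proof}

Let $\Oc_1:=\{q:\mathrm{dist}(q,\Oc)\le1\}$ and $w:=\ell^{-2}\one_{\Oc_1\times\R^d}$.

\begin{lem}[No hidden exit]\label{lem:exit}
If $\ell_0$ is small enough, then almost surely, for all $t\le T$, we have $t<\tau_D$ if and only if $Y_t\in D$. Moreover $\iint g_xw\,\dd y\,\dd t\ge c$.
\end{lem}

\begin{proof}
Write $\varrho=\varrho(x)$. On $[0,T]$, Lemma~\ref{lem:emb} gives $|p_t-p|\le1/2$ and $|q_t-q|\le(1+|p|)\ell^2\le1$. Hence, for small $\ell_0$,
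\[
|v(Y_t)-v(x)|\le C\ell+C(1+|p|)^2\ell^2\le C\ell_0\varrho\le\varrho/4 .
\]
If $|v(x)|\ge\varrho/2$, then $\phi(q_t)$ is strictly monotone on $[0,T]$. Otherwise $\phi(q)\ge\varrho^3/8$, while $|\phi(q_t)-\phi(q)|\le\varrho\ell^2\le\varrho^3/16$, so that $q_t$ stays in $\Oc$. The first claim follows in both cases.

If $\varrho<1$, then $|v(x)|\le\varrho$ and $\phi(q)\le\varrho^3$, and the same estimates give $\varrho(Y_t)\le C\varrho$. This bound is trivial if $\varrho=1$. So $w(Y_t)\ge c\ell^{-2}$ on $[0,T]$. By scaling, $\E_x[T]=\iint g_x$ is a constant multiple of $\ell^2$. Therefore $\iint g_xw=\E_x\int_0^Tw(Y_t)\dd t\ge c$.
\end{proof}

We now fix $\ell_0$. Lemma~\ref{lem:exit} and the strong Markov property give
\begin{equation}\label{eq:meanD}
P^D_{t_1}f(x)=\int_Dg_x(t_1,y)f(y)\dd y+\int_0^{t_1}\!\!\int_Dk_x(t,y)P^D_{t_1-t}f(y)\,\dd y\,\dd t .
\end{equation}
This leads to the routine $\textsc{Walk}(x,t_1)$, for $x\in D$ and $0<t_1\le1$.
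\begin{enumerate}[label=\arabic*.]
\item Draw $(t,y)$ from the probability measure $\one_{\{t<t_1\}}k_x(t,y)\dd t\,\dd y+\delta_{t_1}(\dd t)\,g_x(t_1,y)\dd y$.
\item If $y\notin D$, fail. Otherwise return $y$ if $t=t_1$, and continue with $\textsc{Walk}(y,t_1-t)$ if $t<t_1$.
\end{enumerate}
Line~1 is carried out by rejection, from the equal mixture of $\frac14\omega\one_{\{t<\ell^2\}}\widetilde\Gamma\,\dd t\,\dd y$ and $\delta_{t_1}(\dd t)\Gamma\,\dd y$. By Lemma~\ref{lem:pos} its mean cost is bounded. Iterating~\eqref{eq:meanD} shows that $\textsc{Walk}(x,t_1)$ samples $P^D_{t_1}(x,\cdot)$ whenever it halts almost surely.

\subsection{The number of steps}

We use a superscript $0$ for the Gaussian process~\eqref{eq:Lang} with $F=0$ and the same $\gamma$. On the time interval $[0,3]$, the Girsanov density has moments of all real orders, bounded uniformly in $x$ and $F$. By H\"older's inequality, a nonnegative functional $Z$ of the path on $[0,3]$ satisfies
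\begin{equation}\label{eq:girs}
\E_x[Z]\le C\,\E^0_x[Z^{3/2}]^{2/3},\qquad\text{and}\qquad c\,\E^0_x[Z]^2\le\E_x[Z]\le C\,\E^0_x[Z]^{1/2}\quad\text{if }Z\le1 .
\end{equation}
For $t\in[1/2,3]$, the Gaussian vector $Y_t$ has mean $(q+p\int_0^te^{-\gamma t'}\dd t',\,e^{-\gamma t}p)$ and a uniformly nondegenerate, bounded covariance. If $q\in\Oc$ and $q'\in\Oc_1$, its density is thus at most $C\exp(-c|p|^2-c|p'-e^{-\gamma t}p|^2)$. So, for a suitable $c_3>0$ and all $x\in D$, $t\in[1/2,3]$,
\begin{equation}\label{eq:gauss}
P^0_t(x,\cdot)\le C\mathfrak m\quad\text{on }\Oc_1\times\R^d,\qquad \mathfrak m(\dd y):=\one_{\Oc_1}(q')e^{-c_3|p'|^2}\dd y .
\end{equation}

\begin{lem}[Cost of the walk]\label{lem:cost}
The mean cost of $\textsc{Walk}(x,t_1)$ is at most $\cost_1(x):=C\big(1+\int_0^2P_tw(x)\dd t\big)$. Moreover $P^D_t\cost_1\le C$ on $D$ for $t\in[1/2,1]$.
\end{lem}

\begin{proof}
Let $H(t',x):=\int_0^{t'}P_tw(x)\dd t$. For $t'\ge1$ and $x\in D$, integrating~\eqref{eq:mean} over the horizon and using Lemma~\ref{lem:exit} gives
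\[
H(t',x)\ge c+\iint k_x(t,y)H(t'-t,y)\,\dd y\,\dd t .
\]
Iterate this along the walk, starting from $t'=2$. This is allowed because the elapsed time is less than $1$ at the beginning of each step. The mean number of steps is therefore at most $H(2,x)/c$.

Since $P^D_t\le P_t$, it remains to bound $P_tw$ on $D$ for $t\in[1/2,3]$. By~\eqref{eq:girs} and~\eqref{eq:gauss}, it suffices that $\mathfrak m(w^{3/2})\le C\int(1+|p|)^3\varrho^{-3}\dd\mathfrak m$ be finite. Outside a neighbourhood of $\{\phi=0\}$ in $\Oc_1$, the function $\varrho$ is bounded below. Inside it, $|\nabla\phi|\ge c$ and
\[
\varrho^{-3}\le1+|p\cdot\nabla\phi(q)|^{-3/4}\,|\phi(q)|^{-3/4}.
\]
The first singular factor is integrable in $p$ against $(1+|p|)^3e^{-c_3|p|^2}$, uniformly in $q$. The second is integrable in $q$.
\end{proof}

\subsection{Completion of the proof}

We apply Theorem~\ref{th:chain} to $Q:=P^D_1$.

\medskip
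\emph{Step~1: regeneration.} Fix $y_0=(q_0,0)\in D$ and $t_0:=\ell(y_0)^2/4<1/4$. Then $g_{y_0}(t_0,y_0)>0$. By continuity, there are an open ball $B\subset D$ and $\eps>0$ such that $g_y(t_0,z)\ge\eps/|B|$ for all $y,z\in B$. These objects do not depend on $F$. Let $\pi$ be uniform on $B$.

The step routine runs $\textsc{Walk}(x,1-t_0)$ and, if this returns a point $y$, runs $\textsc{Walk}(y,t_0)$. If $y\in B$ and the second walk returns a point $z\in B$ in its first step, the routine reports a regeneration with probability $\eps/(|B|g_y(t_0,z))$. Otherwise it returns the result of the walks. A regeneration thus has probability
\[
s(x)=\eps\,P^D_{1-t_0}\one_B(x),
\]
and the discarded point $z$ is then uniform on $B$. So the returned point follows the kernel $R=Q-s\otimes\pi$. By Lemma~\ref{lem:cost}, the mean cost is at most $\cost:=\cost_1+C$, and $Q\cost\le C$.

\medskip
\emph{Step~2: verification of~\eqref{eq:crit}.} For $t>0$ and $x\in D$, the kernel $P^{D,0}_t(x,\cdot)$ has a positive density on $D$. Indeed, some smooth curve in $\Oc$ has the prescribed positions and velocities at times $0$ and $t$, and the Gaussian bridge stays close to it with positive probability. Moreover $P^{D,0}_t\one_B$ is lower semicontinuous, since the corresponding set of paths is open. It is therefore bounded below on compact subsets of $D$.

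With~\eqref{eq:girs}, this shows that $s>0$ and that $\pi(s)\ge2\eta$ for a constant $\eta>0$. Evaluating $s\,\pi(\cost)\le Q\cost\le C$ at a point where $s\ge\eta$ gives $\pi(\cost)\le C$. So~\ref{H6} holds with $\bar\cost\le C$.

Let $0\le f\le1$ on $D$, extended by $0$, with $\|Qf\|_\infty>\eta$. By~\eqref{eq:girs} and~\eqref{eq:gauss}, $\mathfrak m(f)\ge c$. On $D$, the finite measure $\mathfrak m$ is absolutely continuous with respect to $\pi P^{D,0}_1$, and neither depends on $F$. Hence $\pi P^{D,0}_1f\ge c$, and $\pi Qf\ge c$ by~\eqref{eq:girs}. Since $Qf\le1$, this proves the second inequality in~\eqref{eq:crit}.

Finally, let $Q\one(x)>\eta$. By~\eqref{eq:girs}, $P^{D,0}_{1/2}\one(x)\ge c$. By~\eqref{eq:gauss}, there is a fixed compact set $K\subset D$ with $P^{D,0}_{1/2}\one_K(x)\ge c/2$. As $P^{D,0}_{1/2-t_0}\one_B$ is bounded below on $K$, we obtain $P^{D,0}_{1-t_0}\one_B(x)\ge c$, and $s(x)\ge c$ by~\eqref{eq:girs}. This proves the third inequality.

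\medskip
By Lemma~\ref{lem:crit}, \ref{H5} holds with a constant $M$ independent of $F$. Theorem~\ref{th:kin} follows from Theorem~\ref{th:chain} and Lemma~\ref{lem:cont}.\qed

\section{Proof of Corollary~\ref{cor:MC}}\label{s:cor}

The statements on $f$ hold because the $X_i$ are independent with law $\mu^\star$.

Draw a point from $\mu^\star$ and apply the step routine once. It does not fail with probability $\mu^\star Q\one=\rho$, so this is a $\rho$-coin. Its mean cost is bounded, since $\rho\,\mu^\star(\cost)=\mu^\star Q\cost\le C$ and $\rho\ge2\eta$. Let $N$ be the number of flips up to and including the first heads. Then $\E[N]=1/\rho$ and $\E[N^2]\le2/\rho^2\le C$.

In the elliptic case, $\rho=1/(\Lambda_1\lambda^\star)$, and we take $\widehat\lambda:=N/\Lambda_1$. In the kinetic case, $\rho=e^{-\lambda^\star}$, and we take $\widehat\lambda:=\sum_{1\le j<N}1/j\le N$. Its mean is $\sum_{j\ge1}(1-\rho)^j/j=\lambda^\star$.\qed

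\end{document}
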